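# Extremally disconnected absolute retracts need not be absolutes of dyadic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absolute of a dyadic compactum is a retract of every extremally disconnected space containing it. Heindorf and Shapiro, and later Kucharski, Plewik and Valov, asked whether the converse holds. We show that it is false if there is a proper class of strongly compact cardinals. For spaces of π-weight below $\aleph_\omega$ we show, without large cardinals, that it is independent of ZFC + GCH. We also prove in ZFC the external characterization of skeletally Dugundji spaces proposed by Kucharski, Plewik and Valov.

## 1. Introduction

An extremally disconnected compact space is an *absolute retract* if it is a retract of every extremally disconnected compact space in which it is embedded. Passing to $\beta Z$ shows that it is then a retract of every extremally disconnected Tychonoff space $Z$ containing it.

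Call an extremally disconnected compact space *standard* if it is the absolute of a dyadic compactum or, equivalently, of a Dugundji compactum. A compactum is skeletally Dugundji exactly when its absolute is standard [KPV, Theorem 3.3]. Standard spaces are absolute retracts (see [BBS] and [KPV, Corollary 3.6]).

**Problem.** Is every absolute retract standard?

This is the problem following Observation 5.3.10 of Heindorf and Shapiro [HS], and Question 1.2 of [KPV]. The best previous result I know of is the positive answer for π-weight $\aleph_1$: Bella, Błaszczyk and Szymański [BBS] proved that an absolute retract whose nonempty open sets all have π-weight $\aleph_1$ is the absolute of $2^{\omega_1}$.

**Theorem A.** If there is a proper class of strongly compact cardinals, then there is an absolute retract that is not standard.

Let $\mathfrak b(\omega_1)$ be the least size of a family in $\omega_1^{\omega_1}$ that is unbounded modulo countable sets.

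**Theorem B.** There is a nonstandard absolute retract of π-weight $\aleph_2$ under either of the following hypotheses.

1. $\mathfrak b(\omega_1)>\aleph_2$. If also $\mathfrak c\ge\aleph_2$, the example is separable.
2. CH holds, and there are increasing cofinal maps $\eta_\delta:\omega_1\to\delta$, for $\delta\in\Sigma=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$, with the following uniformization property. For any functions $f_\delta:\omega_1\to2$ there is $f:\omega_2\to2$ such that each $f\circ\eta_\delta$ agrees with $f_\delta$ off a countable set.

**Theorem C.** Let $1\le n<\omega$. Suppose that $\diamondsuit(T)$ holds for every stationary $T\subseteq\omega_k$, for $2\le k\le n$. Then every absolute retract of π-weight at most $\aleph_n$ is standard.

For $n=1$ there is no hypothesis, and we recover the known result.

The hypotheses of Theorem C hold in $L$. Hypothesis B(2) is consistent with GCH, by a theorem of Shelah presented in [KSt]. Hypothesis B(1) is consistent by [CS]. It is preserved by ccc forcing, because every ccc name for a function $\omega_1\to\omega_1$ is bounded by a ground-model function. Finally, under CH a separable compactum has weight at most $\aleph_1$. This gives:

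**Corollary.** The statement "every absolute retract of π-weight $<\aleph_\omega$ is standard" is independent of ZFC + GCH. The statement "every separable absolute retract is standard" is independent of ZFC.

We also answer the other question of [KPV], Question 1.1. A subspace $X\subseteq Z$ is *strongly π-regularly embedded* if there is a map $\mathrm e$ from the open sets of $X$ to the open sets of $Z$ such that $\mathrm e(\varnothing)=\varnothing$, each $\mathrm e(U)\cap X$ is a dense subset of $U$, and $\mathrm e(U\cap U')=\mathrm e(U)\cap\mathrm e(U')$.

**Theorem D.** A Tychonoff space is skeletally Dugundji if and only if each of its $C^*$-embeddings is strongly π-regular.

I do not know whether ZFC alone yields a nonstandard absolute retract. By Theorem C, in $L$ it would have to have π-weight at least $\aleph_\omega$.

**Method.** Section 3 shows that the discontinuity of a homomorphism between complete Boolean algebras is controlled, locally, by one well-ordered chain of ideals. To split the homomorphism it is therefore enough to handle chains. Theorem A comes from an uncountable group that behaves like a countably presented group with respect to all chains of uncountable cofinality. This is an algebraic analogue of a linearly Lindelöf, non-Lindelöf space (compare [Ku]).

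## 2. Preliminaries

Homomorphisms of Boolean algebras are not required to preserve infinite joins. By Stone duality, the Stone space of a complete algebra $B$ is an absolute retract exactly when every surjective homomorphism from a complete algebra onto $B$ has a right inverse. We then call $B$ itself an absolute retract. The π-weight of the space is the density of $B$.

We often use Sikorski's theorem: a homomorphism from a subalgebra into a complete algebra extends to the whole algebra.

Partitions of unity may have zero entries. If $D$ is complete and $\pi:D\to B$ is onto, then every countable partition of unity in $B$ lifts to one in $D$. To see this, choose preimages, make them disjoint, and add the remainder to one piece.

A Boolean algebra is *weakly projective* if it has the same completion as a projective algebra. We use two known facts, due to Shapiro, Koppelberg and Bandlow.

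* **(F1)** For complete $B$, the following are equivalent: the Stone space of $B$ is standard; $B$ is weakly projective; $B$ is a product of countably many completions of free algebras. See [HS, Chapter 5].
* **(F2)** An algebra is weakly projective if and only if it is the union of a family of countable subalgebras, each subfamily of which generates a regular subalgebra. See [HS, Theorem 5.3.9] or [KKT, Theorem 2.11].

Two elements *meet* if their meet is nonzero. A *reduction* of $b\in B$ to a subalgebra $A$ is a nonzero $r\in A$ such that every nonzero element of $A$ below $r$ meets $b$. The subalgebra $A$ is *regular* if every nonzero $b$ has a reduction. Equivalently, every predense subset of $A$ is predense in $B$.

Suppose that $(a_i)_{i\in I}$ generates a dense subalgebra of $B$. For $J\subseteq I$, let $A_J$ be the subalgebra generated by $\{a_i:i\in J\}$. Call $J$ *regular* if $A_J$ is regular in $B$.

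**Lemma 2.1.** $B$ is weakly projective if and only if there are countable sets $J_i\ni i$, for $i\in I$, all of whose unions are regular.

*Proof.* Apply (F2) to $A_I$. Given the sets $J_i$, use the subalgebras generated by their finite unions. Conversely, given a family as in (F2), close off in $\omega$ steps to find a countable $J_i\ni i$ such that $A_{J_i}$ is generated by members of the family. ∎

## 3. The cut-off lemma

Write $\limsup b_n=\bigwedge_k\bigvee_{n\ge k}b_n$.

**Lemma 3.1.** Let $\pi:D\to B$ be a surjective homomorphism of complete algebras, with $B$ ccc. Below every nonzero element of $B$ there is a nonzero $c$ with the following property. Put $\rho(d)=c\wedge\pi(d)$. There are a regular uncountable $\mu$, an increasing sequence $(\mathcal Z_\xi)_{\xi<\mu}$ of ideals of $D^\omega$, and elements $m^\xi_n\in D$ with $\rho(m^\xi_n)=c$, such that:

* **(Z1)** If $\limsup\rho(e_n)=0$, then $e$ belongs to some $\mathcal Z_\xi$.
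* **(Z2)** If $e$ is decreasing and $\bigwedge_n\rho(e_n)=0$, then $e$ belongs to every $\mathcal Z_\xi$.
* **(Z3)** If $e\in\mathcal Z_\xi$ and $e_n\le m^\xi_n$ for all $n$, then $\rho(\bigvee_ne_n)=\bigvee_n\rho(e_n)$.

*Proof.* Let $\mathcal L$ be the set of decreasing sequences $l\in D^\omega$ with $\pi(l_n)=1$ for all $n$. One may think of these as names for nonstandard integers. Put
$$\|l\le m\|=-\pi\Big(\bigvee_n(l_n-m_n)\Big),$$
and write $l\le_bm$ if $b\le\|l\le m\|$. Each $\le_b$ is a preorder. We need two properties.

(i) $\|l\le m\|\vee\|m\le l\|=1$. Indeed, since both sequences decrease, $l_n-m_n$ is disjoint from $m_k-l_k$ for all $n,k$.

(ii) Every countable set $\{l^k:k<\omega\}\subseteq\mathcal L$ has a $\le_1$-lower bound, namely $l_n=\bigwedge_{k\le n}l^k_n$.

Fix $b>0$. We claim that there are $0<c\le b$, a regular uncountable $\mu$, and a $\le_c$-decreasing sequence $(m^\xi)_{\xi<\mu}$ that is $\le_c$-coinitial in $\mathcal L$.

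If $\mathcal L$ has a $\le_b$-least element, take $c=b$ and a constant sequence of length $\omega_1$. Otherwise, let $\{l^\xi:\xi<\mu\}$ be a set of least size without a $\le_b$-lower bound. Recursively choose $m^\xi$ to be $\le_b$-below $l^\xi$ and all earlier $m^\eta$. No cofinal subsequence has a lower bound, so $\mu$ is regular. By (ii), it is uncountable.

For $l\in\mathcal L$ put $b_l=\bigwedge_\xi\|l\le m^\xi\|$. By ccc and (ii), there is a largest element $b^*$ of this form. Let $c=b-b^*$, which is nonzero. For any $l$, the elements $c\wedge\|l\le m^\xi\|$ decrease with $\xi$ and have meet $0$. By ccc one of them is $0$, and then $m^\xi\le_cl$ by (i). This proves the claim.

Now define
$$\psi_l(e)=\bigwedge_k\rho\Big(\bigvee_{n\ge k}(e_n\wedge l_n)\Big),\qquad \mathcal Z_\xi=\{e:\psi_{m^\xi}(e)=0\}.$$
The map $\psi_l$ preserves finite joins, so $\mathcal Z_\xi$ is an ideal. If $l\le_cm$ then $\psi_l\le\psi_m$, because $e_n\wedge l_n\le(e_n\wedge m_n)\vee(l_n-m_n)$. So the ideals increase. Property (Z2) is immediate.

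For (Z1), choose $d_k$ with $\pi(d_k)=\bigvee_{n\ge k}\pi(e_n)$, and put
$$l_n=-\bigvee_{k\le j\le n}(e_j-d_k),$$
where the join is over all such pairs $(k,j)$. Then $l\in\mathcal L$, and $e_n\wedge l_n\le d_k$ whenever $n\ge k$. Hence $\psi_l(e)\le\limsup\rho(e_n)=0$. Now choose $\xi$ with $m^\xi\le_cl$.

For (Z3), note that for every $k$,
$$\rho\Big(\bigvee_ne_n\Big)\le\bigvee_n\rho(e_n)\vee\rho\Big(\bigvee_{n\ge k}e_n\Big).$$
The last terms have meet $\psi_{m^\xi}(e)=0$. The reverse inequality in (Z3) is trivial. ∎

## 4. Constraint algebras

A *constraint system* consists of:

* a countable discrete set $S$ with a distinguished element $o$;
* a set $V$ of variables and a set $Q$ of constraints;
* for each $q\in Q$, a finite nonempty $V_q\subseteq V$ and sets $E_{q,n}\subseteq S^{V_q}$ $(n<\omega)$, none containing the constant tuple $o$.

An assignment $z\in S^V$ *violates $q$ at $n$* if $z|V_q\in E_{q,n}$. Let
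$$Y=\{((z_n)_{n<\omega},y)\in(S^V)^\omega\times\mathcal P(Q):\ z_n\text{ does not violate }q\text{ at }n,\text{ for all }q\in y,\ n<\omega\},$$
with the product topology. The *constraint algebra* is the regular open algebra $B=\mathrm{RO}(Y)$. The clopen sets $x_{v,n,s}=\{z_n(v)=s\}$ and $y_q=\{q\in y\}$ generate a dense subalgebra $A$.

Write $S$ as an increasing union of finite sets $S_k\ni o$. Let $Y_k$ consist of the points whose values lie in $S_k$ and for which $z_n$ is constantly $o$ when $n\ge k$. Then $\bigcup_kY_k$ is dense. Deleting the violated constraints maps $S_k^{V\times k}\times\mathcal P(Q)$ continuously onto $Y_k$. Therefore **$B$ is ccc**. If $|V|+|Q|\le\mathfrak c$, then $Y$ is separable, and so is the Stone space of $B$.

### A necessary condition for weak projectivity

Say that $q$ *follows from* $Q'\subseteq Q$ if, for all but finitely many $n$, every assignment violating $q$ at $n$ also violates a member of $Q'$ at $n$. The next argument is modelled on the non-Cohen examples of [KoS] and [BJZ, §5].

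**Lemma 4.1.** If $B$ is weakly projective, there are countable sets $Q_v\subseteq Q$ $(v\in V)$ such that each $q$ follows from a finite subset of $\bigcup_{v\in V_q}Q_v$.

*Proof.* Index the generators by $I=(V\times\omega\times S)\sqcup Q$. Lemma 2.1 gives countable sets $J_v\supseteq\{v\}\times\omega\times S$ whose unions are regular. Put $Q_v=J_v\cap Q$.

Given $q$, let $J=\bigcup_{v\in V_q}J_v$, and let $r\in A_J$ be a reduction of $y_q$. For $\bar s\in E_{q,n}$, the set $\{z_n|V_q=\bar s\}$ belongs to $A_J$ and misses $y_q$. So it misses $r$.

An expression for $r$ mentions finitely many $n$ and a finite set $Q'\subseteq J\cap Q$. Take a point of $r$ with $y\subseteq Q'$. For any unmentioned $n$, we may replace $z_n$ by any assignment violating no member of $Q'$ at $n$, and the point stays in $r$. Such an assignment therefore does not violate $q$ at $n$. ∎

### A sufficient condition for being an absolute retract

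Let $\rho:D\to B|c$ be a surjective homomorphism, with $D$ complete. A *lift* is a family of partitions of unity $(\hat x_{v,n,s})_{s\in S}$ in $D$ with $\rho(\hat x_{v,n,s})=c\wedge x_{v,n,s}$. Lifts exist.

Fix a lift, and let $\varphi$ be a property of finitely many values $z_n(v)$. Each assignment of these values determines a finite meet of elements $\hat x_{v,n,s}$. Let $[\![\varphi]\!]\in D$ be the join of the meets whose assignments satisfy $\varphi$. The meets partition $1$ in $D$, and their images partition $c$. Hence
$$\rho[\![\varphi]\!]=c\wedge\{\text{points of }Y\text{ satisfying }\varphi\}.\tag{1}$$

The *error sequence* of $q$ is $e^q_n=[\![z_n\text{ violates }q\text{ at }n]\!]$. The lift is *good* if $\rho(\bigvee_ne^q_n)=\bigvee_n\rho(e^q_n)$ for every $q$.

**Lemma 4.2.** Suppose that a good lift exists for every $\rho$ provided by Lemma 3.1. Then $B$ is an absolute retract.

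*Proof.* Take a good lift for $\rho$. By (1), $\rho(\bigvee_ne^q_n)$ misses $y_q$. So we can choose $\hat y_q$ disjoint from every $e^q_n$ with $\rho(\hat y_q)=c\wedge y_q$.

The assignments $x\mapsto\hat x$ and $y_q\mapsto\hat y_q$ extend to a homomorphism $A\to D$. To check this, suppose that a finite meet of hatted generators and their complements is nonzero. Choose a finite $V_0\subseteq V$ containing the variables mentioned and the sets $V_q$ of the constraints mentioned. Choose $k$ above all indices $n$ mentioned. Refine the meet to a nonzero element deciding $z_n(v)$ for all $v\in V_0$ and $n<k$. Extend these values by $o$, and let $y$ be the set of constraints occurring positively. This is a point of $Y$ in the corresponding unhatted meet, which is therefore nonzero.

Now let $\pi:D\to B$ be onto, with $D$ complete. By Lemma 3.1 and ccc, we obtain a countable partition of unity $(c_k)$ and homomorphisms $s_k:A\to D$ with $c_k\wedge\pi s_k(a)=c_k\wedge a$. Lift $(c_k)$ to a partition $(d_k)$, and put $s(a)=\bigvee_k(d_k\wedge s_k(a))$. This is a homomorphism with $\pi s=\mathrm{id}_A$. Extend it to $B$ by Sikorski's theorem. Then $\pi s$ fixes a dense subalgebra, so it is the identity. ∎

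If $\rho(m_n)=c$ for all $n$, we may *truncate a variable $v$ at $m$*: for each $n$, keep its partition below $m_n$ and give it the value $o$ on $-m_n$. Truncating variables in a lift gives another lift.

## 5. Proof of Theorem B

A graph $(V,Q)$ defines a constraint system with $S=\{0,1\}$, $o=0$, $V_{uv}=\{u,v\}$ and $E_{uv,n}=\{(1,1)\}$. Consider two properties of the graph.

* **(a)** For every regular uncountable $\mu$ and every $h:Q\to\mu$, there is $g:V\to\mu$ with $h(uv)\le\max(g(u),g(v))$ for all edges $uv$.
* **(b)** There are no countable sets $Q_v\subseteq Q$ with $uv\in Q_u\cup Q_v$ for all edges $uv$.

Property (a) makes the constraint algebra an absolute retract. Indeed, take the data of Lemma 3.1 and any lift. Form the sequences
$$\epsilon^{uv}_n=e^{uv}_n\wedge\tilde y_{uv},\qquad\text{where }\rho(\tilde y_{uv})=c-\bigvee_n\rho(e^{uv}_n).$$
Each $\rho(\epsilon^{uv}_n)$ is $0$, so (Z1) gives $h(uv)$ with $\epsilon^{uv}\in\mathcal Z_{h(uv)}$. Choose $g$ by (a), and truncate each $v$ at $m^{g(v)}$. The new error sequence of $uv$ is
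$$e'_n=e^{uv}_n\wedge m^{g(u)}_n\wedge m^{g(v)}_n.$$
By (Z3) with $\xi=\max(g(u),g(v))$, we have $\rho(\tilde y_{uv}\wedge\bigvee_ne'_n)=0$. Hence $\rho(\bigvee_ne'_n)\le\bigvee_n\rho(e^{uv}_n)=\bigvee_n\rho(e'_n)$. The new lift is good, and Lemma 4.2 applies.

Property (b) prevents weak projectivity. The characteristic function of $\{u,v\}$ violates only the edge $uv$, so $uv$ follows only from sets containing it. Now apply Lemma 4.1.

It remains to find graphs of size $\aleph_2$ satisfying (a) and (b). Their algebras have density exactly $\aleph_2$, by the case $n=1$ of Theorem C. Both graphs below are bipartite, and all vertices on one side have degree $\aleph_1$. So (a) is immediate for $\mu>\omega_1$.

**Under hypothesis (1),** take the complete bipartite graph with sides $U$ and $W$, where $|U|=\aleph_1$ and $|W|=\aleph_2$. Given $h:Q\to\omega_1$, choose $g|U$ dominating all the functions $u\mapsto h(uw)$ modulo countable sets. Let $g(w)$ bound the countably many exceptional values. This proves (a).

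For (b), given sets $Q_v$, some $w\in W$ lies on no edge of $\bigcup_{u\in U}Q_u$. Its $\aleph_1$ edges cannot all belong to $Q_w$. Separability when $\mathfrak c\ge\aleph_2$ was noted in Section 4.

**Under hypothesis (2),** join each $\delta\in\Sigma$ to the sequences
$$u_{\delta,i}=(\eta_\delta(\omega i+n))_{n<\omega}\in\omega_2^\omega\qquad(i<\omega_1).$$
Fix a surjection $\phi:2^\omega\to\omega_1$. Given $h:Q\to\omega_1$, choose $f_\delta$ with $\phi((f_\delta(\omega i+n))_n)=h(\delta u_{\delta,i})$ for all $i$. Let $f$ uniformize these functions, and put $g(u)=\phi(f\circ u)$. This handles all but countably many edges at each $\delta$, and $g(\delta)$ can bound the rest. So (a) holds.

For (b), suppose that sets $Q_v$ are given. By CH, club many $\delta<\omega_2$ have the following property: for every $\alpha<\delta$ and every vertex $u\in\alpha^\omega$, all edges in $Q_u$ have their $\Sigma$-endpoint below $\delta$. For such a $\delta\in\Sigma$, all $\aleph_1$ edges at $\delta$ would have to belong to $Q_\delta$. ∎

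## 6. A group from strongly compact cardinals

In this section, assume that there is a proper class of strongly compact cardinals. Write $F(V)$ for the free group on $V$.

**Theorem 6.1.** There is an uncountable group $G=F(V)/N$ with the following properties for every regular uncountable $\mu$.

* **(G1)** For every $h:V\to\mu$ there is $\xi<\mu$ such that $\{v:h(v)<\xi\}$ generates $G$.
* **(G2)** Let $(N_\xi)_{\xi<\mu}$ be an increasing sequence of normal subgroups of $F(V)$ with union $N$. Then there are $\xi<\mu$ and an endomorphism $\sigma$ of $F(V)$ such that $\sigma(v)\in vN$ for all $v\in V$, and $\sigma[N]\subseteq N_\xi$.

### Ramsey marked groups

A *marked group* $\mathbf M=(H,V,R)$ consists of a group $H$, an infinite generating set $V\subseteq H\setminus\{1\}$, and a set $R$ of triples $(t,u,v)\in V^3$ satisfying $tut^{-1}=v$. The set $R$ need not contain all such triples, and it need not present $H$.

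Put $[\mathbf M]=V\sqcup R$ and $|\mathbf M|=|V|$. An *embedding* is an injective homomorphism taking marked generators to marked generators and marked triples to marked triples. Any infinite $V_0\subseteq V$ and $R_0\subseteq R\cap V_0^3$ determine a marked subgroup.

For infinite $\theta$, a *$\theta$-colouring* of $\mathbf K$ is a function on $[\mathbf K]$ with at most $\theta$ values. We use the following terms.

* An embedding $e:\mathbf M\to\mathbf K$ is *homogeneous* for a colouring if only countably many colours occur on the image of $[\mathbf M]$.
* A set of embeddings $\mathbf M\to\mathbf K$ is *$\theta$-large* if it has a homogeneous member for every $\theta$-colouring.
* We write $\mathbf K\to(\mathbf M)_\theta$ if the set of all embeddings is $\theta$-large.
* $\mathbf M$ is *Ramsey* if for every $\theta$ there is $\mathbf K$ with $\mathbf K\to(\mathbf M)_\theta$.

We do not claim that every marked group is Ramsey. Part (3) of the next lemma selects enough Ramsey ones.

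**Lemma 6.2.**

1. If a $\theta^\lambda$-large set is the union of $\lambda$ sets, then one of them is $\theta$-large.
2. If $\kappa>|\mathbf M|+\theta$ is strongly compact, then every $\theta$-large set $\mathcal E$ of embeddings $\mathbf M\to\mathbf K$ has a $\theta$-large subset of size $<\kappa$.
3. Let $\mathcal C$ be a class of marked groups of bounded size. Suppose that for every $\Theta$ there is $\mathbf K$ such that each $\Theta$-colouring of $\mathbf K$ admits a homogeneous embedding of some member of $\mathcal C$. Then some member of $\mathcal C$ is Ramsey.

*Proof.* (1) Otherwise, choose for each piece a $\theta$-colouring with no homogeneous member in that piece. The product of these colourings has no homogeneous member at all.

(2) Otherwise, for each $x\in[\mathcal E]^{<\kappa}$ choose $\chi_x:[\mathbf K]\to\theta$ with no homogeneous member in $x$. Take a $\kappa$-complete ultrafilter on $[\mathcal E]^{<\kappa}$ containing $\{x:e\in x\}$ for each $e\in\mathcal E$. Let $\chi$ be the pointwise limit of the $\chi_x$, and let $e\in\mathcal E$ be homogeneous for $\chi$. Since $|\mathbf M|<\kappa$, there is $x\ni e$ such that $\chi_x$ agrees with $\chi$ on the image of $[\mathbf M]$. This is a contradiction.

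(3) Passing to isomorphism types, assume that $\mathcal C$ is a set. Suppose that each $\mathbf M\in\mathcal C$ has a cardinal $\theta_{\mathbf M}$ for which no $\mathbf K$ satisfies $\mathbf K\to(\mathbf M)_{\theta_{\mathbf M}}$. Apply the hypothesis with $\Theta=\prod_{\mathbf M}\theta_{\mathbf M}$ to get $\mathbf K$. For each $\mathbf M$, choose a $\theta_{\mathbf M}$-colouring of $\mathbf K$ with no homogeneous embedding of $\mathbf M$. Their product contradicts the choice of $\mathbf K$. ∎

We also use the following observation. If $\mathbf K\to(\mathbf M)_{\theta}$ and $\chi$ is a $\theta$-colouring, then the $\chi$-homogeneous embeddings form a $\theta$-large set. To see this, pair $\chi$ with any other $\theta$-colouring.

**Lemma 6.3.** If $\mathbf M$ is Ramsey, then for every $\theta$ there is a Ramsey $\mathbf M^*$ with $\mathbf M^*\to(\mathbf M)_\theta$.

*Proof.* Fix a strongly compact $\kappa>|\mathbf M|+\theta$. We apply Lemma 6.2(3) to the class $\mathcal C$ of all $\mathbf M^*$ of size $<\kappa$ with $\mathbf M^*\to(\mathbf M)_\theta$.

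Given $\Theta$, put $\lambda=\Theta^{\aleph_0}$ and choose $\mathbf K\to(\mathbf M)_{\theta^\lambda}$. Let $\chi$ be a $\Theta$-colouring of $\mathbf K$. The $\chi$-homogeneous embeddings of $\mathbf M$ form a $\theta^\lambda$-large set. Classify them by their countable sets of $\chi$-colours.

By Lemma 6.2(1) and (2), one class has a $\theta$-large subset of size $<\kappa$. The union of the images of these embeddings determines a marked subgroup belonging to $\mathcal C$. Its inclusion in $\mathbf K$ is $\chi$-homogeneous. ∎

Say that $\mathbf M'=(H',V',R')$ *$\theta$-shields* an embedding $i:\mathbf M\to\mathbf M'$ if the following set is $\theta$-large:
$$\{e:\mathbf M\to\mathbf M'\ :\ \text{there is }t\in V'\text{ with }(t,e(v),i(v))\in R'\text{ for all marked generators }v\text{ of }\mathbf M\}.$$

**Lemma 6.4.** If $\mathbf M$ is Ramsey, then for every $\theta$ there is a Ramsey $\mathbf M'$ that $\theta$-shields some embedding of $\mathbf M$.

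*Proof.* Fix a strongly compact $\kappa>|\mathbf M|+\theta$. Let $\mathcal C$ be the class of marked groups of size $<\kappa$ that $\theta$-shield an embedding of $\mathbf M$. We again verify the hypothesis of Lemma 6.2(3).

Given $\Theta$, use Lemma 6.3 to choose a Ramsey $\mathbf M^*\to(\mathbf M)_\Theta$. Put $\lambda=|\mathbf M^*|^{|\mathbf M|}\cdot\Theta^{\aleph_0}$, and choose $\mathbf K\to(\mathbf M^*)_{\theta^\lambda}$.

Take the free product of the groups of $\mathbf M^*$ and $\mathbf K$. For every embedding $f:\mathbf M^*\to\mathbf K$, adjoin a stable letter $t_f$ with $t_ff(a)t_f^{-1}=a$ for all $a$ in the group of $\mathbf M^*$. The free product embeds in this HNN extension [LS, Chapter IV]. Mark the old generators and triples, the letters $t_f$, and the triples $(t_f,f(v),v)$ for marked generators $v$ of $\mathbf M^*$. Call the result $\mathbf L$.

Let $\chi$ be a $\Theta$-colouring of $\mathbf L$. The $\chi$-homogeneous embeddings $f:\mathbf M^*\to\mathbf K$ form a $\theta^\lambda$-large set. For each such $f$, colour $\mathbf M^*$ by
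$$v\mapsto\big(\chi(v),\chi(t_f,f(v),v)\big)\ \text{ on generators},\qquad r\mapsto\chi(r)\ \text{ on triples}.$$
Choose an embedding $i_f:\mathbf M\to\mathbf M^*$ homogeneous for this colouring. Let $X_f\subseteq[\mathbf L]$ consist of:

* the images of $[\mathbf M]$ under $i_f$ and under $fi_f$;
* the letter $t_f$;
* the triples $(t_f,fi_f(v),i_f(v))$, for marked generators $v$ of $\mathbf M$.

Then $\chi[X_f]$ is countable. There are at most $\lambda$ possible pairs $(i_f,\chi[X_f])$. By Lemma 6.2(1), this pair has a constant value $(i,C)$ on a $\theta$-large set $\mathcal F$.

The set $\{fi:f\in\mathcal F\}$ is a $\theta$-large set of embeddings of $\mathbf M$. By Lemma 6.2(2), there is $\mathcal F_0\subseteq\mathcal F$ of size $<\kappa$ such that $\{fi:f\in\mathcal F_0\}$ is still $\theta$-large. The marked subgroup determined by $\bigcup_{f\in\mathcal F_0}X_f$ has size $<\kappa$ and $\theta$-shields $i$. All its $\chi$-colours lie in the countable set $C$. ∎

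### Proof of Theorem 6.1

Let $\mathbf M_0$ be the free group of rank $\aleph_1$, with its basis marked and no marked triples. It is Ramsey by the pigeonhole principle. Lemma 6.4 gives Ramsey marked groups
$$\mathbf M_0\subseteq\mathbf M_1\subseteq\cdots,\qquad\mathbf M_n=(H_n,V_n,R_n),$$
such that $\mathbf M_{n+1}$ $|\mathbf M_n|$-shields the inclusion of $\mathbf M_n$.

Put $V=\bigcup V_n$ and $R=\bigcup R_n$. Identify a triple $(t,u,v)$ with the word $tut^{-1}v^{-1}$, and let $N$ be the normal closure of $R$ in $F(V)$. The group $G=F(V)/N$ maps onto $\bigcup H_n$, so it is uncountable.

Let $h:V\sqcup R\to\mu$. We claim that there are $\xi_0<\mu$ and homomorphisms $\sigma_n:F(V_n)\to F(V)$ such that:

* for $v\in V_n$, the word $\sigma_n(v)$ lies in $vN$ and uses only generators of $h$-value below $\xi_0$;
* for $r\in R_n$, the word $\sigma_n(r)$ is conjugate to a member of $R$ of $h$-value below $\xi_0$.

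Since $\mu$ has uncountable cofinality, it suffices to find a bound for each $n$ separately. If $\mu>|\mathbf M_n|$, let $\sigma_n$ be the inclusion. Otherwise $h$ restricts to an $|\mathbf M_n|$-colouring of $\mathbf M_{n+1}$. Shielding gives a homogeneous embedding $e$ and a corresponding letter $t$. Put $\sigma_n(v)=te(v)t^{-1}$. Then $\sigma_n(v)\in vN$ and $\sigma_n(r)=te(r)t^{-1}$. Only countably many values of $h$ are involved, so they are bounded. This proves the claim, and (G1) follows.

For (G2), choose $h$ with $r\in N_{h(r)}$ for all $r\in R$, and take $\xi_0$ and the $\sigma_n$ as above. For $v\in V$, choose $g(v)<\mu$ such that $v^{-1}\sigma_n(v)\in N_{g(v)}$ for every $n$ with $v\in V_n$. By (G1), the set $U=\{v:g(v)<\xi\}$ generates $G$ for some $\xi\ge\xi_0$.

Any $w\in N\cap F(U)$ lies in the normal closure of $R_n$ in $F(V_n)$ for some $n$. Modulo $N_\xi$ we then have $w\equiv\sigma_n(w)\equiv1$. Thus $N\cap F(U)\subseteq N_\xi$.

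For each $v\in V$, choose $\sigma(v)\in F(U)\cap vN$. The resulting endomorphism satisfies $\sigma[N]\subseteq N\cap F(U)\subseteq N_\xi$. ∎

## 7. Proof of Theorem A

Let $G=F(V)/N$ be as in Theorem 6.1. Let $S$ be a countable group containing a copy of every finitely presented group, for example their direct sum, and let $o=1$. Regard each $z\in S^V$ as a homomorphism $F(V)\to S$.

The constraints are the pairs $q=(w,k)$ with $1\ne w\in N$ and $k<\omega$. The set $V_q$ consists of the letters of $w$. An assignment $z$ violates $(w,k)$ at $n$ if $n\ge k$ and $z(w)\ne1$. Let $B$ be the constraint algebra.

### $B$ is an absolute retract

Take the data of Lemma 3.1 and any lift. For $w\in F(V)$ put $e^w_n=[\![z_n(w)\ne1]\!]$. Then
$$e^{ww'}\le e^w\vee e^{w'},\qquad e^{w^{-1}}=e^w=e^{uwu^{-1}}.$$
So the sets $N_\xi=\{w\in N:e^w\in\mathcal Z_\xi\}$ form an increasing sequence of normal subgroups of $F(V)$.

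For $1\ne w\in N$ we have $\bigvee_ky_{(w,k)}=1$, because $(w,k)$ can be added to any point of $Y_k$. By (1), it follows that $\limsup\rho(e^w_n)=0$. Hence $\bigcup_\xi N_\xi=N$ by (Z1). Take $\xi$ and $\sigma$ from (G2).

For $v\in V$, choose a decreasing sequence $(p_{v,n})_n$ in $D$ with
$$\rho(p_{v,n})=\bigvee_{j\ge n}\rho\big(e_j^{v^{-1}\sigma(v)}\big).$$
Since $v^{-1}\sigma(v)\in N$, these images have meet $0$. By (Z2), $(p_{v,n})_n\in\mathcal Z_\xi$. Define
$$\hat x'_{v,n,s}=\big([\![z_n(v)=s]\!]\wedge p_{v,n}\big)\vee\big([\![z_n(\sigma(v))=s]\!]-p_{v,n}\big).$$
This is again a lift. Indeed, $c-\rho(p_{v,n})$ is disjoint from $\{z_n(\sigma(v))\ne z_n(v)\}$, so (1) gives $\rho(\hat x'_{v,n,s})=c\wedge x_{v,n,s}$.

For the new lift, the $n$th error of $q=(w,k)$ is at most
$$e_n^{\sigma(w)}\vee\bigvee_{v\in V_q}p_{v,n}.$$
Since $\sigma(w)\in N_\xi$, all error sequences now belong to the single ideal $\mathcal Z_\xi$. Truncate every variable at $m^\xi$. The resulting lift is good by (Z3), and Lemma 4.2 applies.

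### $B$ is not weakly projective

If $(w,0)$ follows from $(w_1,k_1),\dots,(w_j,k_j)$, then $w$ lies in the normal closure of $w_1,\dots,w_j$. Otherwise $w$ would be nontrivial in the group generated by the finitely many letters involved, subject to the relators $w_1,\dots,w_j$. Embedding that group in $S$ gives an assignment that violates $(w,0)$ at every $n$ and never violates any $(w_i,k_i)$.

Suppose that $B$ is weakly projective. By Lemma 4.1, there are countable sets $N(v)\subseteq N$ such that
$$\text{each }w\in N\text{ lies in the normal closure of }\bigcup\{N(v):v\text{ occurs in }w\}.\tag{2}$$
Call $U\subseteq V$ *closed* if $N(v)\subseteq F(U)$ for all $v\in U$. Each $v$ lies in a least closed set $\operatorname{cl}(v)$, which is countable. Let $G_U$ be the subgroup of $G$ generated by $U$.

For closed $U,U'$ we claim that
$$G_U\cap G_{U'}=G_{U\cap U'}.\tag{3}$$
Map $F(V)$ naturally to the amalgamated product $G_U*_{G_{U\cap U'}}G_{U'}$, sending generators outside $U\cup U'$ to $1$. This map kills $N(v)$ for every $v\in U\cup U'$. By (2), it induces a homomorphism on $G_{U\cup U'}$ that is the identity on $G_U$ and on $G_{U'}$. In the amalgamated product the two factors intersect in $G_{U\cap U'}$. This proves (3).

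Since $G$ is uncountable, there is an increasing sequence of countable closed sets $K_\xi$ $(\xi<\omega_1)$ for which the groups $G_{K_\xi}$ strictly increase. Put $K=\bigcup_\xi K_\xi$ and
$$U_\xi=\{v:\operatorname{cl}(v)\cap K\subseteq K_\xi\}.$$
These sets are closed and increasing, they cover $V$, and $U_\xi\cap K=K_\xi$. By (G1), $G_{U_\xi}=G$ for some $\xi$. Then (3) gives $G_K=G_{K_\xi}$, a contradiction.

By (F1), the Stone space of $B$ is a nonstandard absolute retract. ∎

## 8. Proof of Theorem C

Let $B$ be an absolute retract. By Sikorski's theorem it is a quotient of the completion of a free algebra. It therefore embeds in that completion, and so it is ccc. Fix $(a_i)_{i\in I}$ generating a dense subalgebra, with $|I|\le\aleph_n$.

For regular sets $K\subseteq K'$, say that $K'/K$ is *$\mu$-filtered* if there is a continuous well-ordered chain of regular sets from $K$ to $K'$ whose successive differences have size at most $\mu$. Trivially $I/\varnothing$ is $\aleph_n$-filtered. We will lower this bound one cardinal at a time. The use of diamond follows the pattern of Shelah's proof that Whitehead groups are free in $L$ (see [EM]).

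Let $\nu$ be regular and uncountable. For a function $\tau$ from a subset of $I$ into $\nu$, write $A^\tau_\xi=A_{\{i:\tau(i)<\xi\}}$. If $\tau$ and $g$ are two such functions with the same domain, say that $\tau$ *defeats* $g$ if, for some $\xi<\nu$, a subset of $A^\tau_\xi\cap A^g_\xi$ is predense in $A^\tau_\xi$ but not in $B$.

**Lemma 8.1.** For every $\tau:I\to\nu$ there is $g:I\to\nu$ that $\tau$ does not defeat.

*Proof.* We construct completions $B_\xi$ of $A^\tau_\xi$, for $\xi\le\nu$, forming an increasing chain of subalgebras. At a successor step, Sikorski's theorem extends the inclusion $A^\tau_\xi\to B_{\xi+1}$ to $B_\xi$, and the extension is injective by density. At a limit step, $A^\tau_\xi$ is dense in the direct limit of the earlier algebras, and we complete that limit. Identify $B_\nu$ with $B$.

Let $D$ be the completion of the free algebra on generators $u_i$ $(i\in I)$. Let $D_\xi$ be the complete subalgebra generated by $\{u_i:\tau(i)<\xi\}$. The generators with $\tau(i)=\xi$ are free over $D_\xi$. So Sikorski's theorem gives, recursively, an increasing chain of homomorphisms $D_\xi\to B_\xi$ with $u_i\mapsto a_i$. Call the last one $\pi:D\to B$.

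The map $\pi$ is onto. Given $b\in B$, take a countable partition of unity in $A_I$ whose members lie below $b$ or below $-b$. Lift it to a disjoint family, and join the lifts of the members below $b$. This join maps to $b$.

Let $s$ be a right inverse of $\pi$. Each element of $D$ has countable support, so we can choose $g(i)<\nu$ with $s(a_i)\in D_{g(i)}$.

Suppose that $W\subseteq A^\tau_\xi\cap A^g_\xi$ is predense in $A^\tau_\xi$, and let $d=\bigvee s[W]\in D_\xi$. Then $\pi(d)\in B_\xi$ is an upper bound of $W$, so $\pi(d)=1$. If $b\in B$ is disjoint from every member of $W$, then $s(b)\wedge d=0$, and hence $b=0$. Thus $W$ is predense in $B$. ∎

For regular $K$ and $c\in B$, fix a maximal antichain $W_K(c)$ among the reductions of $c$ to $A_K$. Fix a countable set $\operatorname{supp}_K(c)\subseteq K$ whose algebra contains $W_K(c)$. Then:
$$\text{if }e\in A_K\text{ meets }c,\text{ then }e\text{ meets some }w\in W_K(c),\text{ and }e\wedge w\text{ is a reduction of }e\wedge c.\tag{4}$$
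Indeed, any reduction of $e\wedge c$ lies below $e$ and is a reduction of $c$, so it meets some $w\in W_K(c)$.

The next lemma is a version of the familiar passage from filtrations to additive skeletons (compare [HS]).

**Lemma 8.2.** If $I/\varnothing$ is $\mu$-filtered, with $\mu$ infinite, then there is a family $\mathcal K$ of regular sets, closed under unions and intersections, such that each $i\in I$ belongs to a member of size at most $\mu$.

*Proof.* Let $(K_\alpha)$ be the filtration, and put $P_\alpha=K_{\alpha+1}\setminus K_\alpha$. Let $J\in\mathcal K$ mean the following: whenever $J$ meets $P_\alpha$, it contains $P_\alpha$ and $\operatorname{supp}_{K_\alpha}(c)$ for every $c\in A_{P_\alpha}$. Only regularity of such a $J$ needs proof. Put $C_\alpha=A_{J\cap K_\alpha}$.

*A reduction $r$ of $a\in A_{K_\alpha}$ to $C_\alpha$ remains a reduction to every later $C_\beta$.* The only nontrivial step is from $\beta$ to $\beta+1$ with $P_\beta\subseteq J$. Every nonzero element of $C_{\beta+1}$ below $r$ lies above some $b\wedge c\ne0$, with $b\in C_\beta$, $b\le r$ and $c\in A_{P_\beta}$. Choose $w\in W_{K_\beta}(c)\subseteq C_\beta$ meeting $b$. Then $b\wedge w\wedge a$ is a nonzero element of $A_{K_\beta}$ below $w$, so it meets $c$.

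*Every nonzero $a\in A_{K_\beta}$ has a reduction to $C_\beta$.* Limit steps follow from the previous paragraph. For the step from $\beta$ to $\beta+1$, we may assume that $a=e\wedge c$ with $e\in A_{K_\beta}$ and $c\in A_{P_\beta}$. Choose $w$ as in (4), and let $r$ be a reduction of $e\wedge w$ to $C_\beta$. Then $r$ is a reduction of $a$ to $C_\beta$. This suffices if $J$ misses $P_\beta$. Otherwise $r\wedge c$ is nonzero, and by the previous paragraph it is a reduction of $a$ to $C_{\beta+1}$. ∎

Call an extension $\tau'\supseteq\tau$ *conservative* if $A^\tau_\xi$ is regular in $A^{\tau'}_\xi$ for every $\xi<\nu$. This relation is transitive and passes to unions of chains. If $\tau$ defeats $g$, then a conservative extension of $\tau$ defeats every extension of $g$ to its domain.

**Lemma 8.3.** Let $K$ be regular and $\tau:K\to\nu$. Let $P\subseteq I\setminus K$ be the union of a continuous increasing chain $(P_\gamma)_{\gamma<\nu}$ of sets of size $<\nu$, with $P_0=\varnothing$. For every $t:\nu\to\nu$, there are a conservative extension $\tau':K\cup P\to\nu$ and ordinals $\xi_\gamma\ge t(\gamma)$ below $\nu$ such that
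$$\{i\in P:\tau'(i)<\xi_\gamma\}=P_\gamma.$$

*Proof.* Choose a strictly increasing sequence $\xi_\gamma\ge t(\gamma)$ such that $\xi_\gamma$ exceeds all values of $\tau$ on $\operatorname{supp}_K(c)$, for every $c\in A_{P_{\gamma+1}}$. Give $\tau'$ the value $\xi_\gamma$ on $P_{\gamma+1}\setminus P_\gamma$.

If $c$ is generated by indices in $P$ of $\tau'$-value below $\xi$, then either $c\in\{0,1\}$ or $W_K(c)\subseteq A^\tau_\xi$. Conservativity follows from (4). ∎

**Proposition 8.4.** Let $\mu$ be infinite and $\nu=\mu^+\le\aleph_n$. Under the hypothesis of Theorem C, if $I/\varnothing$ is $\nu$-filtered, then it is $\mu$-filtered.

*Proof.* Take $\mathcal K$ from Lemma 8.2, applied to $\nu$. By Lemma 8.1, it suffices to prove the following claim and apply it to $K=\varnothing$ and $K'=I$.

*Claim.* Let $K\subseteq K'$ belong to $\mathcal K$, and suppose that $K'/K$ is not $\mu$-filtered. For any $\tau,g:K\to\nu$, there is a conservative extension $\tau'$ of $\tau$ to $K'$ that defeats every extension of $g$ to $K'$.

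We use induction on $\lambda=|K'\setminus K|$. Necessarily $\nu\le\lambda\le\aleph_n$.

*Case $\lambda=\nu$.* Write $K'\setminus K$ as the union of a chain $(P_\gamma)$ as in Lemma 8.3. The set
$$T=\{\gamma:K\cup P_\gamma\text{ is not regular}\}$$
is stationary, since otherwise a club would give a $\mu$-filtration.

For $\gamma\in T$, choose a maximal antichain $W_\gamma$ of $A_{K\cup P_\gamma}$ that is not maximal in $B$. Choose a countable $Z_\gamma\subseteq K$ with $W_\gamma\subseteq A_{Z_\gamma\cup P_\gamma}$. Let $t(\gamma)\ge\gamma$ exceed all values of $\tau$ and $g$ on $Z_\gamma$. Extend $t$ arbitrarily to $\nu$, and apply Lemma 8.3.

Given $g'\supseteq g$, club many $\gamma$ satisfy $g'[P_\gamma]\subseteq\gamma$. Take one in $T$, and put $\xi=\xi_\gamma$. Then
$$W_\gamma\subseteq A^{\tau'}_\xi\cap A^{g'}_\xi\quad\text{and}\quad A^{\tau'}_\xi\subseteq A_{K\cup P_\gamma}.$$
So $W_\gamma$ witnesses that $\tau'$ defeats $g'$.

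*Case $\lambda>\nu$.* Choose a continuous chain $(K_\alpha)_{\alpha<\lambda}$ in $\mathcal K$, starting at $K$, with union $K'$ and successive differences of size at most $\nu$. By Lemma 8.3, we can always extend conservatively along this chain. Let
$$T=\{\alpha:K_\beta/K_\alpha\text{ is not }\mu\text{-filtered for some }\beta\text{ with }\alpha<\beta<\lambda\},$$
and choose a witness $\beta(\alpha)$ for each $\alpha\in T$.

If $0\in T$, apply the induction hypothesis to $K_{\beta(0)}/K$, and then extend conservatively. Otherwise $T$ is stationary, since a club disjoint from $T$ would let us concatenate $\mu$-filtrations from $K$ to $K'$. After intersecting $T$ with a club, we may assume that the intervals $[\alpha,\beta(\alpha)]$, for $\alpha\in T$, are pairwise disjoint.

By $\diamondsuit(T)$, there are functions $g_\alpha:K_\alpha\setminus K\to\nu$ such that every function $K'\setminus K\to\nu$ extends some $g_\alpha$ with $\alpha\in T$. Construct $\tau'$ by conservative extensions along the chain. On reaching $\alpha\in T$, use the induction hypothesis to extend to $K_{\beta(\alpha)}$ so as to defeat all extensions of $g\cup g_\alpha$. Every $g'\supseteq g$ is guessed at some $\alpha\in T$, and is therefore defeated by $\tau'$. ∎

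Applying Proposition 8.4 $n$ times shows that $I/\varnothing$ is $\aleph_0$-filtered. By Lemmas 8.2 and 2.1, $B$ is weakly projective. This proves Theorem C. ∎

## 9. Proof of Theorem D

If every $C^*$-embedding of $X$ is strongly π-regular, embed $\beta X$ in a Tychonoff cube and apply [KPV, Corollary 3.2]. That corollary says that a strongly π-regularly $C^*$-embedded subspace of a product of separable metric spaces is skeletally Dugundji.

Conversely, let $X$ be skeletally Dugundji and $C^*$-embedded in $Z$. By [KPV, Theorem 3.3] and (F1), $\mathrm{RO}(X)$ has a countable partition of unity $(p_k)$ such that each $\mathrm{RO}(X)|p_k$ has a dense free subalgebra. Let $(g_{k,j})_j$ be its free generators.

Let $b\in\mathrm{RO}(X)$. By ccc, there are continuous $f,f':X\to[0,1]$ whose cozero sets are dense subsets of $b$ and $-b$. Extend $f-f'$ to $Z$. Let $O^1(b)$ and $O^0(b)$ be the sets where the extension is positive and negative, respectively. They are disjoint and open, and their traces on $X$ are dense subsets of $b^1=b$ and $b^0=-b$.

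For each $k$ and each finite partial $\{0,1\}$-valued function $\sigma$ on the indices $j$, put
$$b_{k,\sigma}=p_k\cap\bigcap_{j\in\operatorname{dom}\sigma}g_{k,j}^{\sigma(j)},\qquad O_{k,\sigma}=O^1(p_k)\cap\bigcap_{i<k}O^0(p_i)\cap\bigcap_{j\in\operatorname{dom}\sigma}O^{\sigma(j)}(g_{k,j}).$$
The sets $b_{k,\sigma}$ are nonempty and form a π-base of $X$. Each $O_{k,\sigma}\cap X$ is a dense subset of $b_{k,\sigma}$. Define
$$\mathrm e(U)=\bigcup\{O_{k,\sigma}:b_{k,\sigma}\subseteq U\}.$$
Then $\mathrm e$ is monotone, $\mathrm e(\varnothing)=\varnothing$, and $\mathrm e(U)\cap X$ is a dense subset of $U$.

If $O_{k,\sigma}$ meets $O_{k',\sigma'}$, then $k=k'$ and $\sigma\cup\sigma'$ is a function. Their intersection is $O_{k,\sigma\cup\sigma'}$, and $b_{k,\sigma\cup\sigma'}=b_{k,\sigma}\cap b_{k,\sigma'}$. Hence $\mathrm e(U)\cap\mathrm e(U')=\mathrm e(U\cap U')$. ∎

## References

* **[BBS]** A. Bella, A. Błaszczyk, A. Szymański, *On absolute retracts of $\omega^*$*, Fund. Math. 145 (1994), 1–13.
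* **[BJZ]** B. Balcar, T. Jech, J. Zapletal, *Semi-Cohen Boolean algebras*, Ann. Pure Appl. Logic 87 (1997), 187–208.
* **[CS]** J. Cummings, S. Shelah, *Cardinal invariants above the continuum*, Ann. Pure Appl. Logic 75 (1995), 251–268.
* **[EM]** P. Eklof, A. Mekler, *Almost Free Modules*, revised edition, North-Holland, 2002.
* **[HS]** L. Heindorf, L. Shapiro, *Nearly Projective Boolean Algebras*, Lecture Notes in Math. 1596, Springer, 1994.
* **[KKT]** T. Kania, A. Kucharski, S. Turek, *Characterising projective and weakly projective Boolean algebras by coherent Freese–Nation separations*, arXiv:2606.09580.
* **[KoS]** S. Koppelberg, S. Shelah, *Subalgebras of Cohen algebras need not be Cohen*, in *Logic: From Foundations to Applications*, Oxford Univ. Press, 1996, 261–275.
* **[KPV]** A. Kucharski, Sz. Plewik, V. Valov, *Skeletally Dugundji spaces*, arXiv:1206.1132.
* **[KSt]** J. King, C. Steinhorn, *The uniformization property for $\aleph_2$*, Israel J. Math. 36 (1980), 248–256.
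* **[Ku]** K. Kunen, *Locally compact linearly Lindelöf spaces*, Comment. Math. Univ. Carolin. 43 (2002), 155–158.
* **[LS]** R. Lyndon, P. Schupp, *Combinatorial Group Theory*, Springer, 1977.
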